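\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\aK{\Bbbk}
\def\kO{\mathcal O}
\def\kP{\mathcal P}
\def\mP{\mathbb P}
\def\HH{\mathrm H}
\def\sC{\mathsf C}
\def\oC{\overline{\mathsf C}}
\def\sI{\mathsf I}
\def\dd{\partial}
\def\vi{\varphi}
\def\sHom{\mathcal Hom}
\def\sEnd{\mathcal End}
\def\sExt{\mathcal Ext}
\def\cm{Cohen--Macaulay}

\title[Wildness without the ACM hypothesis]{Wild Cohen--Macaulay Type for Varieties that are not Arithmetically Cohen--Macaulay}
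\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 14J60, 16G60}
\keywords{Cohen--Macaulay modules, representation type, ACM sheaves, projective surfaces}

\begin{document}

\begin{abstract}
Let $X$ be a normal polarized variety of dimension at least $2$ in characteristic $0$. We prove that if
$\bigoplus_m\HH^1(X,\kO(m))$ has dimension at least $2$, then $X$ either has no arithmetically \cm\ sheaves or is
\cm\ wild. We then determine the representation type of all normal projective surfaces that have such a sheaf,
in all embeddings, outside one explicitly described class. The surfaces of finite type are classified without exception.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The arithmetically \cm\ (ACM) sheaves on a projective variety are expected to obey the trichotomy of representation
theory: their classification should be discrete, tame or wild (see \cite{dt} and \cite[Problem 2.4]{mr}). This is well
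understood for curves \cite{dg} and for varieties which are themselves ACM. Among the latter, Eisenbud and Herzog
\cite{eh} found those of finite type, Drozd and Tovpyha \cite{dt} gave a numerical criterion for wildness, and Faenzi
and Pons-Llopis \cite{fp} proved that all varieties outside a short list are wild.

Faenzi and Pons-Llopis also posed the problem for varieties that are not ACM. They list a few known cases, such as
abelian and Enriques surfaces, and describe the general problem as ``wide open even for smooth surfaces''. The
constructions of \cite{dt,fp} take syzygies, and over a ring that is not \cm\ syzygies are in general not maximal \cm.
The difficulty is a real one: Anghel \cite{an} has found polarized varieties with no ACM bundles at all
(see \cite{oa} for a local counterpart).

We show that the first obstruction to being ACM is itself a source of wildness. Set
\[
 h(X)=\sum_{m\in\mathbb Z}\dim\HH^1(X,\kO(m)).
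\]
If $X$ is normal of dimension at least $2$ and $h(X)\ge2$, a single ACM sheaf already makes $X$ wild
(Theorem~\ref{main}). For surfaces we also treat $h(X)\le1$. The outcome (Theorem~\ref{surf}) is that a normal
projective surface either has no ACM sheaves, or is on the list of \cite{fp}, or is wild, apart from one class of
surfaces with $h(X)=1$. For that class we prove only that the type is not finite.

Throughout, $\aK$ is an algebraically closed field of characteristic $0$, $X$ is a normal projective variety of
dimension $n\ge2$ over $\aK$, and $\kO(1)$ is an ample line bundle of class $H$. We write
$\HH^i_*(M)=\bigoplus_m\HH^i(X,M(m))$ and $R=\HH^0_*(\kO)$. A coherent sheaf $M$ is \emph{ACM} if its stalks are
maximal \cm\ and $\HH^i_*(M)=0$ for $0<i<n$. Such sheaves are reflexive. The functor $\HH^0_*$ is exact on them and
identifies them with graded maximal \cm\ $R$-modules. The ring $R$ is \emph{not} assumed to be \cm.

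\begin{definition}[cf.\ \cite{dt}]\label{def}
We call $X$
\begin{enumerate}
\item \emph{ACM-empty} if it has no nonzero ACM sheaves;
\item \emph{ACM-finite} if it is not ACM-empty and has finitely many indecomposable ACM sheaves up to twist;
\item \emph{ACM-wild} if for every finitely generated $\aK$-algebra $\Lambda$ there is a finitely generated graded
$R$-$\Lambda$-bimodule $\mathcal M$, flat over $\Lambda$, such that $\mathcal M\otimes_\Lambda-$ takes finite
dimensional modules to maximal \cm\ modules, preserves indecomposability and keeps non-isomorphic modules
non-isomorphic.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem}
\begin{enumerate}
\item Let $Q$ be the quiver with vertices $0,\dots,5$ and arrows $0\to j$ for $1\le j\le5$. It is wild. Hence $X$ is
ACM-wild as soon as there is an exact $\aK$-linear functor from finite dimensional representations of $Q$ to ACM
sheaves with the last two properties in (3); cf.\ \cite[Remark 1.4]{dt}.
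\item If $B$ is reflexive, then $\HH^1_*(B)$ is finite dimensional, by Serre vanishing and the
Enriques--Severi--Zariski lemma. In particular $h(X)<\infty$.
\item By Mumford's vanishing theorem \cite{mu}, $\HH^1(X,A^{-1})=0$ for every ample line bundle $A$. So $\HH^1_*(\kO)$
lives in non-negative degrees.
\item As $X$ is normal, every reflexive sheaf $M$ has a trace $\tr:\sEnd(M)\to\kO$, and $\tr 1=\rk M$. We regard
$\HH^1(\sHom(M',M))$ as a subspace of $\Ext^1(M',M)$.
\end{enumerate}
\end{remark}

\section{The Main Theorem}\label{s2}

\begin{theorem}\label{main}
Suppose that $X$ is not ACM-empty.
\begin{enumerate}
\item If $h(X)\ge1$, there are indecomposable ACM sheaves of arbitrarily large rank.
\item If $h(X)\ge2$, then $X$ is ACM-wild.
\item Suppose that $\HH^1(\kO(t))\ne0$ and $X$ is not ACM-wild. Let $M,M'$ be ACM sheaves and
$0\ne y\in\Ext^1(M',M)$. Then there is a morphism $\rho:M(-t)\to M'$ such that $y\rho$ lies in $\HH^1(\sEnd(M)(t))$
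and has nonzero trace in $\HH^1(\kO(t))$.
\end{enumerate}
\end{theorem}

A class in $\HH^1_*(\kO)$ produces self-extensions of every sheaf, as in Atiyah's construction of unipotent bundles
on an elliptic curve \cite{at}. The problem is to tell the resulting sheaves apart, since nothing is known about the
endomorphisms of the given ACM sheaf. We pass to the affine bundle over $X$ on which the class vanishes. There the
morphisms carry a derivation, and they become a finite dimensional space once the infinitely divisible ones are
factored out.

Fix $0\ne a\in\HH^1(\kO(t))$; then $t\ge0$. Let $0\to\kO\to\kP_1\to\kO(-t)\to0$ be the corresponding extension. Set
$\kP_j=\Sym^j\kP_1$ and $\kP=\bigcup_j\kP_j$, the inclusions being multiplication by $1\in\kO\subset\kP_1$. Then $\kP$
is a sheaf of algebras, locally of the form $\kO[\tau]$, and $\kP_j/\kP_{j-1}=\kO(-jt)$. The projection
$\kP_1\to\kO(-t)$ extends to a derivation $\dd$, locally $d/d\tau$, and the sequence
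\begin{equation}\label{e1}
 0\to\kO\to\kP\xrightarrow{\ \dd\ }\kP(-t)\to0
\end{equation}
is exact and locally split.

Let $\sC$ be the category whose objects are reflexive sheaves and whose morphisms are
\[
 \sC(M,N)=\HH^0_*(\sHom(M,N)\otimes\kP)=\bigoplus_m\Hom_\kP(M\otimes\kP,N\otimes\kP(m)).
\]
Write $\nabla=1\otimes\dd$ on $M\otimes\kP$. The formula $\dd\vi=\nabla\vi-\vi\nabla$ defines a locally nilpotent
derivation of $\sC$ of degree $-t$. Its kernel consists of the \emph{ordinary} morphisms, that is, the elements of
$\HH^0_*(\sHom(M,N))$. The connecting map of \eqref{e1} gives an embedding of degree $t$
\begin{equation}\label{e2}
 \sC(M,N)/\dd\sC(M,N)\hookrightarrow\HH^1_*(\sHom(M,N)),\qquad\vi\mapsto[\vi].
\end{equation}
It is compatible with traces and with composition with ordinary morphisms, and we choose its sign so that $[1]=a$.
Let $\sI(M,N)$ be the largest subspace $I\subseteq\sC(M,N)$ with $\dd I=I$, and set $\oC=\sC/\sI$.

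\begin{lemma}\label{l1}
\begin{enumerate}
\item $\sI$ is a graded ideal of $\sC$, and all spaces $\oC(M,N)$ are finite dimensional.
\item Every element of $\oC(M,N)$ killed by $\dd$ comes from an ordinary morphism.
\item An element of $\sC(M,M)$ of negative degree is nilpotent. So is an element of $\sI(M,M)$ of degree $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $C=\sC(M,N)$. By \eqref{e2}, finitely many elements span $C/\dd C$, and their images under $\dd^i$ span
$\dd^iC/\dd^{i+1}C$. These images vanish for large $i$. For such $i$ we get $\sI(M,N)=\dd^iC$, which is graded and of
finite codimension.

Let $\psi\in\sC(N,N')$, and let $I$ be the span of the products $(\dd^i\psi)\delta$ with $i\ge0$ and
$\delta\in\sI(M,N)$. We have
\[
 (\dd^i\psi)(\dd\delta)=\dd\big((\dd^i\psi)\delta\big)-(\dd^{i+1}\psi)\delta,
\]
so descending induction on $i$ gives $\dd I=I$. Hence $\psi\,\sI(M,N)\subseteq\sI(M,N')$. Composition on the other side
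is treated in the same way.

(2) If $\dd\vi\in\sI$, then $\dd\vi=\dd\delta$ with $\delta\in\sI$, and $\vi-\delta$ is ordinary.

(3) Consider $P=\sC(\kO,\kO)$. A section of $\kP_j(m)$ has its leading coefficient in $\HH^0(\kO(m-jt))$. So $P_m=0$ for
$m<0$, and $P_0=\aK$ if $t>0$. The equality $P_0=\aK$ holds for $t=0$ too: otherwise, applying $\dd^{j-1}$ to a section
of $\kP_j$ with $j\ge1$ and nonzero leading coefficient, we would split $\kP_1$. Also $1\notin\dd P$, since $[1]\ne0$. Thus
$\sI(\kO,\kO)_0=0$. The trace $\sC(M,M)\to P$ commutes with $\dd$, so it preserves $\sI$. Therefore all powers of an
element as in (3) have trace $0$, and the element is nilpotent.
\end{proof}

By (3), $\oC(M,M)\ne0$ if $M\ne0$, and idempotents of degree $0$ lift from $\oC$ to $\sC$. Moreover, a morphism of
degree $0$ that is left invertible in $\oC$ is left invertible in $\sC$.

Call $\theta\in\sC(N,N)$ \emph{admissible} if it has degree $-t$ and every product of elements $\dd^i\theta$
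$(i\ge0)$ is nilpotent. In this case set
\[
 N_\theta=\Ker\big(\nabla+\theta:N\otimes\kP\to N\otimes\kP(-t)\big).
\]

\begin{lemma}\label{l2}
Let $\theta$ be admissible. Then $N_\theta$ is locally isomorphic to $N$, and the natural map
$N_\theta\otimes\kP\to N\otimes\kP$ is an isomorphism. If $N$ is ACM, so is $N_\theta$. Morphisms of sheaves
$N_\theta\to N'_{\theta'}$ correspond to elements $\vi\in\sC(N,N')_0$ such that
\begin{equation}\label{e3}
 \dd\vi=\vi\theta-\theta'\vi.
\end{equation}
\end{lemma}
\begin{proof}
Work locally and trivialize $\kO(1)$. By Levitzki's theorem, a semigroup of nilpotent $r\times r$ matrices over a field
is triangularizable \cite[Ch.~2]{rr}. So any product of $r=\rk N$ elements $\dd^i\theta$ vanishes. The operator
$(\nabla+\theta)^m$ is a sum of terms $(\dd^{i_1}\theta)\cdots(\dd^{i_s}\theta)\nabla^l$ with
$l+\sum_\nu(i_\nu+1)=m$. In a nonzero term, $s$ and all $i_\nu$ are bounded. Hence $\nabla'=\nabla+\theta$ is locally
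nilpotent.

As $[\nabla',\tau]=1$, Taylor's formula gives $N\otimes\kP=\bigoplus_i\tau^iN_\theta$, the projection onto $N_\theta$
being $\sum_i(-\tau)^i(\nabla')^i/i!$. So $N_\theta\otimes\kP\simeq N\otimes\kP$, and $1\otimes\dd$ on the left
corresponds to $\nabla'$ on the right. This gives the description of morphisms. Reduction modulo $\tau$ shows that
$N_\theta$ and $N$ are locally isomorphic.

Let $N$ be ACM. The sheaf $N\otimes\kP$ is a union of iterated extensions of twists of $N$, so
$\HH^i_*(N_\theta\otimes\kP)=\HH^i_*(N\otimes\kP)=0$ for $0<i<n$. By \eqref{e1}, $\HH^i_*(N_\theta)=0$ for $1<i<n$, and
$\HH^1_*(N_\theta)$ is the cokernel of $\dd$ on $\oC(\kO,N_\theta)$. But $N_\theta\simeq N$ in $\sC$, hence in $\oC$, and
$\oC(\kO,N)=0$ by \eqref{e2}.
\end{proof}

Call a nonzero ACM sheaf $M$ \emph{primitive} if the algebra $\oC(M,M)$ is local.

\begin{lemma}\label{l3}
Every ACM sheaf $N$ is isomorphic in $\sC$ to a direct sum of primitive ones.
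\end{lemma}
\begin{proof}
We use induction on the rank. Suppose that $N\ne0$ and $A=\oC(N,N)$ is not local. A finite dimensional
$\mathbb Z$-graded algebra is local whenever its component of degree $0$ is \cite{gg}. So $A_0$ contains an idempotent
$\bar e\ne0,1$.

If $t=0$, we choose $\bar e$ with more care. The derivation $\dd$ preserves $\rad A_0$, and on $A_0/\rad A_0$ it is the
commutator with a nilpotent element. Write $A_0/\rad A_0$ as a product of matrix algebras so that this element is
strictly upper triangular. Let $B\subseteq A_0$ be the preimage of the upper triangular matrices, and take $\bar e$ in
$B$. Note that $\dd B\subseteq\rad B$.

Lift $\bar e$ to an idempotent $e\in\sC(N,N)_0$ and set $\theta=(2e-1)\dd e$, so that
\[
 \nabla+\theta=e\nabla e+(1-e)\nabla(1-e).
\]
A product of elements $\dd^i\theta$ has negative degree if $t>0$, and maps to $\rad B$ if $t=0$. By
Lemma~\ref{l1}(3), $\theta$ is admissible. Thus $N$ is isomorphic in $\sC$ to the ACM sheaf $N_\theta$. The latter
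decomposes, since $e$ commutes with $\nabla+\theta$.
\end{proof}

The next lemma rests on the wildness of the problem of invariant subspaces of a nilpotent operator (see \cite{rs}).
We write down the family that we need.

\begin{lemma}\label{l4}
If $\oC(N,N)$ is not semisimple for some ACM sheaf $N$, then $X$ is ACM-wild.
\end{lemma}
\begin{proof}
By Lemma~\ref{l3} and Morita equivalence we may assume that $N=\bigoplus M_i$, where the $M_i$ are primitive and
pairwise non-isomorphic in $\oC$. Then $A=\oC(N,N)=\bigoplus\aK e_i\oplus\mathfrak r$, where the $e_i$ are the
projections and $\mathfrak r=\rad A\ne0$. Let $\chi_i:A\to\aK$ be the character with $\chi_i(e_i)=1$. We have
$\dd e_i=0$, and $\dd$ acts nilpotently on the graded ideal $\mathfrak r$. So $\mathfrak r^2+\dd A$ is a proper subspace
of $\mathfrak r$.

Choose indices $p,q$, possibly equal, and a homogeneous element $\iota\in\sC(M_q,M_p)$ whose class lies in
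$\mathfrak r$ but not in $\mathfrak r^2+\dd A$. Let $c$ be its degree. Choose a linear form $\lambda$ on $A$ that
vanishes on $\mathfrak r^2+\dd A$ and has $\lambda(\iota)=1$. Then
\begin{equation}\label{e4}
 \lambda(\vi\iota)=\chi_p(\vi),\qquad\lambda(\iota\vi)=\chi_q(\vi)\qquad(\vi\in A).
\end{equation}

Let $J_0$ be the vector space with basis $u_{-1},u_0,\dots,u_4$. For $1\le j\le5$ let $J_j$ have basis
$v_j,v_{j+1},\dots,v_{10-j}$. Grade these spaces by the index. Make them $\aK[x]$-modules by letting $x$ raise the index
by $1$ and kill the last basis vector. They are indecomposable of distinct lengths $6,9,7,5,3,1$. The index intervals of
$J_1,\dots,J_5$ are strictly nested at both ends, so there are no nonzero homomorphisms of degree $0$ between two
different ones. Let $\zeta_j:J_0\to J_j$ be the linear map that sends $u_4$ to $v_5$ and the other $u_i$ to $0$.

For a representation $V=(z_j:V_0\to V_j)$ of $Q$ set
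\[
 Y=V_0\otimes J_0,\qquad Z=\bigoplus_{j=1}^5V_j\otimes J_j,\qquad z=\sum_jz_j\otimes\zeta_j:Y\to Z,
\]
and
\[
 N_V=\bigoplus_i Y_i\otimes M_q(it)\ \oplus\ \bigoplus_i Z_i\otimes M_p(c+it),\qquad
 \theta=x\otimes1+z\otimes\iota.
\]
The element $\theta\in\sC(N_V,N_V)$ has degree $-t$. It is admissible, since all $\dd^l\theta$ raise the index $i$.
So $W(V)=(N_V)_\theta$ is an ACM sheaf. The functor $W$ is exact, because $W(V)\otimes\kP=N_V\otimes\kP$ and $\kP$ is
faithfully flat.

Consider a morphism $W(V)\to W(V')$, given by $\vi$ as in \eqref{e3}. Modulo $\sI$, it is a matrix with entries in $A$.
Reducing the entries modulo $\mathfrak r$ we get a linear map $\chi(\vi):Y\oplus Z\to Y'\oplus Z'$. It commutes with $x$
by \eqref{e3}. Its block $V_j\otimes J_j\to V'_j\otimes J_j$ has the form $g_j\otimes1$ plus a multiple of $x$. As the
$J_j$ are indecomposable and pairwise non-isomorphic, the rule $\Psi(\vi)=(g_0,\dots,g_5)$ respects compositions and
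identities.

We claim that $\Psi(\vi)$ is a morphism $V\to V'$. Let $g_Y,g_Z$ be the diagonal blocks of $\chi(\vi)$. Apply $\lambda$ to
the entries of the block $Y\to Z'$ of \eqref{e3}. By \eqref{e4} we get
\[
 g_Zz-z'g_Y=xs-sx
\]
for some linear map $s:Y\to Z'$. The components of degree $0$ of $g_Y$ and $g_Z$ are $g_0\otimes1$ and
$\bigoplus_jg_j\otimes1$. So the component of degree $1$ of this equation reads
\[
 (g_jz_j-z'_jg_0)\otimes\zeta_j=xs_j-s_jx\qquad(1\le j\le5)
\]
for suitable linear maps $s_j$. Let $w:J_j\to J_0$ send $v_i$ to $u_{i-1}$ for $i\le5$ and to $0$ for $i>5$. It commutes
with $x$, and $\tr(\zeta_jw)=1$. Composing with $1\otimes w$ and taking the partial trace over $J_j$ gives
$g_jz_j=z'_jg_0$, as claimed.

Hence $W(V)\simeq W(V')$ implies $V\simeq V'$. Now let $V$ be indecomposable and $\vi$ be an idempotent endomorphism of
$W(V)$. Replacing $\vi$ by $1-\vi$ if necessary, we have $\Psi(\vi)=0$. Then $\chi(\vi)$ is an idempotent in the radical
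of $\operatorname{End}_{\aK[x]}(Y\oplus Z)$, so it vanishes. Thus $\vi$ modulo $\sI$ is an idempotent matrix with entries
in $\mathfrak r$, so it vanishes too. By Lemma~\ref{l1}(3), $\vi=0$. So $W(V)$ is indecomposable, and
Remark~\ref{rem}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{l3} there is a primitive ACM sheaf $M_0$.

(1) Let $N=\bigoplus_{i=1}^mM_0(it)$, and let $\theta$ shift each summand identically to the next one and kill the last.
As in the previous proof, an idempotent endomorphism $\vi$ of $N_\theta$ gives an idempotent endomorphism $\chi(\vi)$ of
$\aK[x]/(x^m)$, and $\chi(\vi)=0$ implies $\vi=0$. So $N_\theta$ is indecomposable.

(3) By Lemma~\ref{l4}, $\oC(N,N)$ is semisimple for every ACM sheaf $N$. In particular $\oC(M_0,M_0)=\aK$. The trace makes
$\oC(\kO,\kO)$ a retract of this space, so $\oC(\kO,\kO)=\aK$. Thus the trace induces maps $\tr:\oC(N,N)\to\aK$ with
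\[
 \tr\dd\vi=0,\qquad\tr[\vi]=(\tr\vi)\,a.
\]
A nonzero idempotent of degree $0$ in $\oC(N,N)$ has nonzero trace, namely the rank of its lift to $\sC$. Applying this
to the central idempotents, we see that the form $\tr(\vi\psi)$ on $\oC(N,N)$ is non-degenerate.

Represent $y$ by an exact sequence $0\to M\xrightarrow{\alpha}N\to M'\to0$. The sheaf $N$ is ACM. Since
$\oC(M\oplus N,M\oplus N)$ is semisimple, there is $\psi\in\oC(N,M)_0$ with $\alpha\psi\alpha=\alpha$ in $\oC$. Then
$e=1-\psi\alpha$ is an idempotent in $\oC(M,M)_0$, and $\alpha e=0$.

Suppose that $e\ne0$. The class $[e]\in\HH^1(\sEnd(M)(t))$ has nonzero trace, and $\alpha[e]=0$ in $\Ext^1(M(-t),N)$. By
the long exact sequence, $[e]=y\rho$ for some $\rho:M(-t)\to M'$.

Suppose that $e=0$. Then $\alpha$ is left invertible in $\sC$, so $y$ maps to $0$ in $\Ext^1(M',M\otimes\kP)$. By
\eqref{e1}, $y=[\vi]$ for some $\vi\in\oC(M',M)$ of degree $-t$, and $\vi\notin\dd\oC(M',M)$. The trace pairing between
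$\oC(M',M)$ and $\oC(M,M')$ is perfect, and $\dd$ is skew-adjoint for it. Hence there is $\rho\in\oC(M,M')_t$ with
$\dd\rho=0$ and $\tr(\vi\rho)\ne0$. By Lemma~\ref{l1}(2) we may take $\rho$ ordinary. Then $y\rho=[\vi\rho]$ has nonzero
trace.

(2) Suppose that $X$ is not ACM-wild, and choose $a$ of the least possible degree $t$. Let
$0\ne a'\in\HH^1(\kO(t'))$. The class $y=a'\cdot1\in\Ext^1(M_0,M_0(t'))$ is nonzero, as its trace shows. The proof of (3)
gives $\rho:M_0(t'-t)\to M_0$ such that $\tr(y\rho)=a'\tr\rho$ is a nonzero multiple of $a$. Here
$\tr\rho\in\HH^0(\kO(t-t'))$. So $t'=t$ and $a'\in\aK a$. Therefore $h(X)=1$.
\end{proof}

\section{Applications}\label{s3}

\begin{corollary}\label{c1}
If $\dim\HH^1(X,\kO)\ge2$, then for every polarization $X$ is ACM-empty or ACM-wild. An abelian variety of dimension at
least $2$ is ACM-wild for every polarization.
\end{corollary}
\begin{proof}
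Apply Theorem~\ref{main}(2). On an abelian variety, a non-trivial line bundle in $\Pic^0$ is ACM.
\end{proof}

For the rest of the paper $X$ is a normal surface and $H$ is very ample. We denote by $\omega$ the dualizing sheaf, by $K$
its class, and by $\equiv$ numerical equivalence. Call $X$ \emph{classical} if its image under $|H|$ is one of the
following:
\begin{itemize}
\item the plane, the smooth quadric, the smooth cubic scroll or the Veronese surface;
\item the quadric cone;
\item a smooth rational normal scroll of degree $4$.
\end{itemize}
Surfaces of the first kind are ACM-finite \cite{eh}, the cone has infinite countable type, and the quartic scrolls are
tame \cite{fm}. By the main theorem of \cite{fp}, every other normal surface whose image under $|H|$ is ACM is AC\-M-wild.

\begin{theorem}\label{surf}
Let $X$ be a normal projective surface.
\begin{enumerate}
\item If $h(X)=0$, then $X$ is classical or ACM-wild.
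\item If $h(X)\ge2$, then $X$ is ACM-empty or ACM-wild.
\item Let $h(X)=1$ and $\HH^1(\kO(t))\ne0$. Then $X$ is neither ACM-empty nor ACM-finite. It is ACM-wild except possibly when
\begin{equation}\label{exc}
 X\text{ is Gorenstein},\quad t>0,\quad(tH-K)\cdot H>0,\quad(tH-K)^2\ge0.
\end{equation}
If $X$ is smooth and not ACM-wild, then moreover either $(tH-K)^2=0$, or $tH-K\equiv2D+\kappa H$, where $\kappa>0$ and $D$
is an effective divisor with $D^2<0$.
\end{enumerate}
\end{theorem}

Part (2) is contained in Theorem~\ref{main}. In part (1) the ring $R$ is \cm\ but need not be generated in degree $1$.
The syzygy construction of \cite{fp} adapts to this situation.

\begin{proof}[Proof of Theorem~\ref{surf}(1)]
Let $C$ be a general hyperplane section. It is a smooth connected curve in the smooth locus of $X$; let $g$ be its genus.
Since $h(X)=0$, the ring $\HH^0_*(\kO_C)$ is the quotient of $R$ by a linear form. If $g\le1$, this ring is generated in
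degree $1$. Then so is $R$, and \cite{fp} applies.

Let $g\ge2$. Choose pairwise non-isomorphic line bundles $\eta_0,\dots,\eta_5$ on $C$ of degree $g-1$ without sections.
Then $\Hom(\eta_i,\eta_j)=0$ and $\Ext^1(\eta_i,\eta_j)\ne0$ for $i\ne j$. Fix a nonzero class in each
$\Ext^1(\eta_0,\eta_j)$, $j\ge1$. We obtain an exact fully faithful functor which sends a representation $V$ of $Q$ to an
extension $N$ of $V_0\otimes\eta_0$ by $\bigoplus_{j\ge1}V_j\otimes\eta_j$.

As $N$ has no cohomology, $N(1)$ is $0$-regular and $\HH^0_*(N(1))$ is generated in degree $0$. Together with $h(X)=0$,
this shows that
\[
 M=\Ker\big(\HH^0(N(1))\otimes\kO\to N(1)\big)
\]
is an ACM bundle. The functor $N\mapsto M$ is exact. We have $\sExt^1_X(N(1),\kO)=\sHom_C(N,\kO_C)$, and this bundle has
no sections. Hence $\Hom(M,\kO)=\HH^0(N(1))^*$. So every morphism between two such kernels extends uniquely to the
ambient trivial bundles, and the functor $N\mapsto M$ is fully faithful.
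\end{proof}

Now let $h(X)=1$, and let $a$ span $\HH^1(\kO(t))$. Set $L=\omega(-t)$. By Serre duality $\HH^1_*(L)$ is spanned by a class
$b\in\HH^1(L)$, and $a\cup b\ne0$ in $\HH^2(\omega)$. Let
\begin{equation}\label{e5}
 0\to L\to E\xrightarrow{\ \pi\ }\kO\to0
\end{equation}
be the extension defined by $b$. It is locally split. Below, tensor products and symmetric powers mean their reflexive
hulls.

Call a reflexive sheaf $B$ \emph{detected} if no nonzero homogeneous element of $\HH^1_*(B)$ is orthogonal to
$\HH^0_*(B^*)$ under the natural pairing with values in $\HH^1_*(\kO)$.

\begin{lemma}\label{l5}
If $B$ and $B^*$ are detected, then $E\otimes B$ is ACM. In particular, $E$ is ACM.
\end{lemma}
\begin{proof}
By \eqref{e5}, we must show that the cup product with $b$ is injective as a map $\HH^1_*(B)\to\HH^2_*(B\otimes L)$ and
surjective as a map $\HH^0_*(B)\to\HH^1_*(B\otimes L)$. By Serre duality the two targets are graded duals of
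$\HH^0_*(B^*)$ and $\HH^1_*(B^*)$. The two maps therefore correspond to the pairings
\[
 \HH^1_*(B)\times\HH^0_*(B^*)\to\aK a,\qquad\HH^0_*(B)\times\HH^1_*(B^*)\to\aK a,
\]
followed by $a\mapsto a\cup b$. So the first map is injective because $B$ is detected, and the second is surjective
because $B^*$ is detected.
\end{proof}

The module $\HH^0_*(E)$ is a case of a construction of Xie \cite{xi}, which extends one of Tavanfar and Shimomoto.
Combined with Theorem~\ref{main}(3), the lemma shows that in the non-wild case the ACM sheaves are closed under
certain tensor operations. Set
\[
 T_j=\Sym^{2j+1}E\otimes L^{-j}\qquad(j\ge0).
\]
This sheaf has a locally split filtration with factors $L^{j+1},L^j,\dots,L^{-j}$.

\begin{lemma}\label{l6}
Suppose that $X$ is not ACM-wild.
\begin{enumerate}
\item If $M,M',M''$ are ACM, so is $\sHom(M',M)\otimes M''$. In particular, all $T_j$ are ACM.
\item $X$ is Gorenstein.
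\item The sheaf $\Sym^2E$ is not ACM, and no positive power of $L$ is a twist of $\kO$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Theorem~\ref{main}(3), $\sHom(M',M)$ and its dual $\sHom(M,M')$ are detected. So $M_1=E\otimes\sHom(M',M)$ is ACM.
By Serre duality $\sHom(M_1,L)$ is ACM. Apply the same argument to $\sHom(M_1,L)$ and $M''$. We find that
\[
 E\otimes E\otimes L^{-1}\otimes\sHom(M',M)\otimes M''
\]
is ACM. It remains to note that $L=\bigwedge^2E$ is a direct summand of $E\otimes E$, and that $T_{j+1}$ is a direct
summand of $\sEnd(E)\otimes T_j$.

(2) By Theorem~\ref{main}(3), $\Ext^1(T_1,T_1(m))\ne0$ implies $\Hom(T_1(m-t),T_1)\ne0$, which fails for large $m$.
Hence $\sExt^1(T_1,T_1)=0$. Locally $T_1$ has summands $\kO$ and $\omega^*$. So $\Ext^1(\omega_x^*,\kO_x)=0$ at every
closed point $x$.

This group contains $\Ext^1(G,\omega_x)$, where $G$ is the usual tensor product of $\omega_x^*$ and $\omega_x$. Local
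duality gives $\HH^1_x(G)=0$. The evaluation map $G\to\kO_x$ has kernel and cokernel of finite length, so its cokernel
is $\HH^1_x(G)$. Thus it is surjective, and $\omega_x$ is free.

(3) For $r\ge0$ consider the exact sequence
\[
 0\to\Sym^rE\otimes L\to\Sym^{r+1}E\to\kO\to0.
\]
The projection $\Sym^rE\to\kO$ takes its class to $(r+1)b\ne0$. So $\Sym^rE\otimes L$ is never ACM.

If $L^m$ were a twist of $\kO$ with $m>0$, then $T_{m-1}$ would be a twist of $\Sym^{2m-1}E\otimes L$, contrary to (1).
If $\Sym^2E$ were ACM, then by (1) so would be $E^*\otimes\Sym^2E\otimes\Sym^2E$. But this sheaf has the direct summand
$E^*\otimes L^2=E\otimes L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}(3)]
The first assertion follows from Lemma~\ref{l5} and Theorem~\ref{main}(1). Suppose that $X$ is not ACM-wild. Then $X$ is
Gorenstein and $E$ is locally free. We now write line bundles additively. Since $T_j$ is ACM, the Riemann--Roch theorem gives
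\[
 0\le\chi(T_j)=\sum_{i=-j}^{j+1}\chi(iL)=\tfrac13(L\cdot L)j^3+O(j^2).
\]
Hence $L\cdot L\ge0$. We shall also use two observations.

\smallskip
(a) \emph{Let $A,\Delta$ be line bundles. Suppose that $\HH^1(A+j\Delta+m_jH)=0$ for all $j\ge0$, where the integers $m_j$
are such that $(A+j\Delta+m_jH)\cdot H$ is bounded. Then $\Delta$ is numerically proportional to $H$.}

Indeed, write $\Delta\equiv\kappa H+\Delta'$ with $\Delta'\cdot H=0$. Then
$0\le\chi(A+j\Delta+m_jH)=\frac12(\Delta')^2j^2+O(j)$. So $\Delta'\equiv0$ by the Hodge index theorem.

\smallskip
(b) \emph{Let $A\subset E$ be a line bundle with torsion free quotient, and let $\Delta=2A-L$. If $\Delta\cdot H\ge0$,
then $\Delta$ is numerically proportional to $H$.}

Indeed, $T_j$ contains $A+j\Delta$. The quotient is torsion free, and outside a finite set it is filtered by line
bundles $A+i\Delta$ with $i<j$. Let $m_j$ be the largest integer with $(A+(j-1)\Delta+m_jH)\cdot H<0$. The quotient
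twisted by $m_j$ has no sections. So $\HH^1(A+j\Delta+m_jH)$ embeds into $\HH^1(T_j(m_j))=0$, and (a) applies.

\smallskip
To obtain \eqref{exc} we must exclude three cases.

\smallskip
\emph{Case 1: $L\cdot H\ge0$ and $t>0$.} By (b) with $A=L$, the class $L$ is numerically proportional to $H$. Since
$\HH^1(\kO)=0$, the group of numerically trivial line bundles is finite \cite{kl}. So a positive power of $L$ is a twist
of $\kO$, contrary to Lemma~\ref{l6}(3).

\smallskip
\emph{Case 2: $L\cdot H\ge0$ and $t=0$.} Again $L\equiv\kappa H$ with $\kappa\ge0$. Let $B\simeq\Sym^2E\otimes L^{-1}$ be
the bundle of traceless endomorphisms of $E$. By Serre duality and Lemma~\ref{l6}(3), there is a nonzero
$y\in\HH^1(B(m))$ for some $m$. The exact sequence $0\to E\to B\to L^{-1}\to0$ shows that $\HH^1(mH-L)\ne0$. So
$m\ge\kappa\ge0$ by Mumford's theorem.

By Theorem~\ref{main}(3) there is $\rho:E\to E(-m)$ with $\tr(y\rho)\ne0$. We may take $\rho$ traceless. The line bundle
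$-L-mH$ has non-positive degree and is non-trivial by Lemma~\ref{l6}(3), so it has no sections. Hence $\rho$ preserves
$L$. It acts on $L$ and on $E/L$ by opposite sections of $\kO(-m)$. These sections vanish: this is clear for $m>0$, and
for $m=0$ distinct eigenvalues would split \eqref{e5}.

Thus $\rho$ factors through $\pi$. The pull-back of \eqref{e5} along $\pi$ splits, so $\rho\cup b=0$. Therefore
$\tr(y\rho)\cup b=0$, which contradicts $a\cup b\ne0$.

\smallskip
\emph{Case 3: $L\cdot H<0$ and $t=0$.} Here $L=K$. As $X$ is normal and $\dim\HH^1(\kO)=1$, the group $\Pic^0X$ is an
elliptic curve \cite{kl}. The Poincar\'e bundle gives a non-constant morphism from $X$ to the dual curve.

Let $X'\to X$ be the minimal resolution. Since $K\cdot H<0$, the surface $X'$ is birationally ruled, and its base curve
maps finitely onto this elliptic curve. So the exceptional curves of $X'\to X$ lie in fibres of the ruling. It follows
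that the singularities of $X$ are rational. Being Gorenstein, they are rational double points, and
$K_{X'}^2=K^2\ge0$. Therefore $X'$ is a $\mP^1$-bundle over an elliptic curve, and $X=X'$.

Let $F$ be a fibre and $C_0$ a section of minimal self-intersection $-e$. Then $e\ge-1$ and $K\equiv-2C_0-eF$
\cite[V.2]{ha}. If $e\ge0$, set $C_1=C_0$. If $e=-1$, then $X$ is the symmetric square of an elliptic curve, and we let
$C_1\equiv2C_0-F$ be the curve of pairs whose difference is a fixed point of order $2$. In both cases $C_1$ is elliptic,
so $H\cdot C_1\ge3$.

A line bundle $G$ with $G\cdot F\ge0$ and $G\cdot C_1>0$ has $\HH^1(G)=0$. For $e=-1$ this is Kodaira vanishing, since
$G-K$ is ample. For $e\ge0$ it holds because all $G-iC_0$ with $i\ge0$ have positive degree on $C_0$, while line bundles
of degree $-1$ on $F$ have no cohomology.

Let $A$ be $-C_0$ or $-C_0+F$. Both $A$ and $K-A$ have degree $-1$ on $F$ and degree at least $-1$ on $C_1$. By the
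previous paragraph and Serre duality, $A$ is ACM. By Lemma~\ref{l6}(1), all $-C_0+jF$ with $j\ge0$ are then ACM. So $F$
is numerically proportional to $H$ by (a), which is absurd.

\smallskip
This proves \eqref{exc}. Finally, let $X$ be smooth and $L\cdot L>0$. Then $c_1(E)^2>4c_2(E)=0$. By Bogomolov's theorem
\cite{bo}, $E$ contains a line bundle $A$ with torsion free quotient such that $(2A-L)\cdot H>0$. By (b),
$2A-L\equiv\kappa H$ with $\kappa>0$. As $L\cdot H<0$, the bundle $A$ is not contained in $L$. So $\pi$ embeds it into
$\kO$, and $A=-D$ for an effective divisor $D$. Here $D\ne0$, since \eqref{e5} does not split. Thus
$-L\equiv2D+\kappa H$, and
\[
 0=c_2(E)\ge A\cdot(L-A)=D^2+\kappa\,D\cdot H>D^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{c2}
The ACM-finite normal projective surfaces are the plane, the smooth quadric, the smooth cubic scroll, the Veronese
surface and its isomorphic projection to $\mP^4$.
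\end{corollary}
\begin{proof}
By Theorem~\ref{surf} such a surface is classical. Among the ACM-finite classical surfaces only the Veronese surface has
an isomorphic projection.
\end{proof}

For ACM surfaces this is the theorem of Eisenbud and Herzog \cite{eh}.

\begin{corollary}\label{c3}
Let $X$ be a normal projective surface. Suppose that $\HH^1(X,\kO)\ne0$, or that $X$ has Picard number $1$, or that $K$
is numerically proportional to $H$, or that $X$ is not Gorenstein. Then $X$ is ACM-empty, classical or ACM-wild.
\end{corollary}
\begin{proof}
We must exclude \eqref{exc} when $h(X)=1$. In the first case $t=0$, and the last case is immediate. In the other two,
\eqref{exc} would make $tH-K$ ample, although $\HH^1(K-tH)\ne0$.
\end{proof}

The conditions in Theorem~\ref{surf}(3) can hold. For a smooth divisor of bidegree $(1,4)$ in $\mP^1\times\mP^2$ with
the Segre embedding, one has $h(X)=t=1$, and $H-K$ is twice a fibre over $\mP^1$. We do not know whether any surface with
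$h(X)=1$ fails to be wild. If none does, every normal projective surface is ACM-empty, classical or ACM-wild. The problem
of \cite{fp} also remains open for non-normal varieties, and for varieties of dimension at least $3$ with $h(X)\le1$.

\end{document}
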